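# CUMULANT TO FACTORIAL MOMENT RATIO AND MULTI-POMERON EXCHANGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio $H_q$ of cumulant to factorial moments is studied analytically for soft $hh$ collisions in the eikonal multi-Pomeron model, with no cut on the multiplicity. It is proved to have infinitely many negative minima at every energy, under conditions whose sharpness is shown by examples. At high energy every change of sign is located to within a bounded number of ranks, uniformly over all ranks.

## 1. Introduction

High-rank moments of multiplicity distributions separate production mechanisms that give similar means and widths. In terms of the generating function $G(z)=\sum_N P_N(1+z)^N$, the factorial moments, the cumulants and their ratio are

$$F_q=\frac{G^{(q)}(0)}{\langle N\rangle^q},\qquad K_q=\frac{(\ln G)^{(q)}(0)}{\langle N\rangle^q},\qquad H_q=\frac{K_q}{F_q}.$$

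Gianini and collaborators [1a,1b] found that $H_q$ has at least two negative minima for $q\le16$, both in $e^+e^-$ and in $hh$ data. The negative binomial distribution (NBD) has none. For $e^+e^-$ the effect is expected from the QCD cascade equations [1c] and is reproduced by their numerical solution [1d]. Those equations do not describe soft $hh$ collisions, and ref. [1a] left the origin of the $hh$ oscillations open.

Two explanations have since been explored. Truncating the distribution can produce oscillations by itself [2a]. So can a superposition of elementary collisions, as shown for string models [2b], independent parton collisions [2c] and an eikonal geometrical model [2d]. These calculations are the closest to the present work. They are numerical, for chosen parameters and a limited range of ranks, and those of [2b,2c] cut off the multiplicity or the number of collisions.

It is also known that a complex zero of $G$ nearest to the origin makes high cumulants oscillate [4]. That observation does not establish that an untruncated $G$ has such a zero, and it applies only from some unspecified rank onwards.

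This paper settles both points for the eikonal multi-Pomeron model. Theorem 1 proves that the oscillations occur at every energy. Proposition 2 shows where its hypotheses stop. Theorem 3 gives the high-energy sign pattern at all ranks, together with the positions and depths of the minima. I know of no earlier proof of these statements for multi-Pomeron exchange.

## 2. Analytical Results

Let $\Omega(b)$ be the opacity at impact parameter $b$, and let $\nu(dx)$ be the area on which $\Omega\in dx$, with $x>0$ and $0<\int x\,\nu(dx)<\infty$. In a multi-channel eikonal, $\nu$ is averaged over the channels. The AGK rules [3a–3c] give the probability of $k\ge1$ cut Pomerons as

$$W_k=\frac1\sigma\int e^{-x}\frac{x^k}{k!}\,\nu(dx),\qquad \sigma=\int(1-e^{-x})\,\nu(dx).$$

Each cut Pomeron decays independently, with generating function $g(z)$ and mean multiplicity $\mu>0$. Hence

$$G(z)=\Phi(g(z)),\qquad \Phi(w)=\sum_k W_kw^k=\frac1\sigma\int e^{-x}(e^{xw}-1)\,\nu(dx).\tag{1}$$

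Poisson decay has $g=e^{\mu z}$, and NBD decay has $g=(1-\mu z/\kappa)^{-\kappa}$. Table 1 summarizes the results.

**Table 1.** Cases treated.

| Cut Pomerons | Decay | Behaviour of $H_q$ |
|---|---|---|
| eikonal obeying (2) | any entire $g$ | oscillates at every energy |
| eikonal obeying (2) | NBD, $\kappa>1$ | oscillates at every energy |
| bounded opacity | Poisson, with energy sharing | oscillates at every energy |
| eikonal just violating (2) | Poisson | can be positive for all $q$ |
| grey disc | NBD, $\kappa=1$ | positive at large $q$ |
| rational unitarization | Poisson or NBD | positive for all $q$ |
| eikonal, high energy | any $g$ obeying (3) | all sign changes located |

### 2.1 Oscillations at every energy

Assume that

$$\int_{x>1}x^{Cx}\,\nu(dx)<\infty\quad\text{for every }C>0.\tag{2}$$

This holds for every bounded profile, and also when the opacity fluctuates with a Gaussian tail.

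**Theorem 1.** *Assume (2) and one of the following:*

- *(a) $g$ is entire, as for Poisson or bounded decay multiplicities;*
- *(b) $g$ is an NBD with $\kappa>1$;*
- *(c) the opacity is bounded and, in place of (1), $k$ Pomerons share the energy and give a Poisson multiplicity of mean $\mu_k=o(k)$, the $\mu_k$ not all being equal.*

*Then $G$ has zeros inside its disc of convergence. Let $\theta\in(0,\pi]$ be the smallest positive argument among those nearest to the origin.*

- *(i) The sequence $H_1,\dots,H_Q$ has at least $\theta Q/\pi-O(1)$ changes of sign.*
- *(ii) There are $\ell$ and $c>0$ such that every block of $\ell$ consecutive large ranks contains a rank with $H_q>e^{cq}$ and a rank with $H_q<-e^{cq}$.*

*Proof.* We first show that $\Phi$ has infinitely many zeros, all in $\operatorname{Re}w\ge0$. For $\operatorname{Re}w<0$, eq. (1) gives $\operatorname{Re}\Phi(w)\le\Phi(\operatorname{Re}w)<0$, so there are none in that half-plane.

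The inequality $tx\le Cx\ln x+Ce^{t/C}$ and (2) show that $\Phi$ is entire, with $\ln\Phi(t)=O(e^{t/C})$ as $t\to+\infty$ for every $C$. Suppose that $\Phi=Pe^h$ with $P$ a polynomial and $h$ entire. Since $|\Phi(w)|\le\Phi(|w|)$, the Borel–Carathéodory inequality shows that $h$ has exponential type zero.

On the line $\operatorname{Re}w=-1$ we have $-\operatorname{Re}\Phi\ge-\Phi(-1)>0$ and $|\Phi|=O(|w|)$. Thus $h=O(\ln(2+|w|))$ on this line, and $(h(w)-h(0))/w$ tends to zero along it. An entire function of type zero that is bounded on a line is constant [5c]. So $h$ is constant and $\Phi$ is a polynomial, which contradicts $W_k>0$ for all $k$.

We next find a zero of $G$ in each case.

(a) By Picard's theorem $g$ omits at most one value, so it takes a value at which $\Phi$ vanishes.

(b) Take a zero $w=|w|e^{i\varphi}$ of $\Phi$, with $|\varphi|\le\pi/2$, and solve $1-\mu z/\kappa=|w|^{-1/\kappa}e^{-i\varphi/\kappa}$. This $z$ lies in the disc $|z|<\kappa/\mu$ if $|w|^{-1/\kappa}<2\cos(\varphi/\kappa)$. Since $\kappa>1$, this holds for all large zeros.

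(c) Here $G(z)=\sum_kW_ke^{\mu_kz}$. For every $\delta>0$ we have $\mu_k\le\delta k+C_\delta$, so $|G(z)|\le e^{C_\delta|z|}\Phi(e^{\delta|z|})$. Bounded opacity then gives $\ln\ln\max_{|z|=t}|G|=o(t)$. By Ostrovskii's theorem [5a], an entire characteristic function with this growth and no zeros belongs to a normal or degenerate law. The law of $\mu_k$, whose characteristic function is $G(it)$, is neither.

Finally we count the sign changes. Let $re^{i\theta_j}$ be the nearest zeros, repeated according to multiplicity. None is positive, because $G\ge1$ on the positive axis. Subtracting their logarithms from $\ln G$ gives, for some $\delta<1$,

$$X_q:=q\,r^q\,[z^q]\ln G=-\sum_je^{-iq\theta_j}+O(\delta^q).$$

Here $[z^q]$ denotes a Taylor coefficient, and $X_q$ has the sign of $H_q$. If $\theta=\pi$, the $X_q$ eventually alternate and stay away from zero.

Otherwise apply $M$ times the map $X_q\mapsto X_q+X_{q+1}$, as in the classical Sturm–Hurwitz argument. This map cannot increase the number of sign changes. It multiplies the $j$-th term by $(2\cos\frac{\theta_j}2)^Me^{-iM\theta_j/2}$, which favours the frequencies $\pm\theta$. For a large fixed $M$ and all large $q$, the result is a positive constant times

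$$-\cos\big((q+M/2)\theta\big)+\epsilon_q,\qquad|\epsilon_q|\le\tfrac12\cos\tfrac\theta2 .$$

The phase comes within $\theta/2$ of every large multiple of $\pi$. At those ranks the expression alternates in sign and has modulus at least $\frac12\cos\frac\theta2$. This proves (i).

It also shows that every sufficiently long block contains values $X_q\ge c'$ and $X_q\le-c'$, with a fixed $c'>0$. Since $0<[z^q]G\le G(r')\,r'^{-q}$ for some $r'>r$, statement (ii) follows. ∎

The value $\kappa=4.4$ fitted in [2c] to a single parton collision lies well inside case (b).

As an explicit example take a grey disc of opacity $Z\le2\pi$ with Poisson decay. Then $\Phi\propto e^{Zw}-1$, and the nearest zeros are $\mu z=\ln(2\pi/Z)\pm i\pi/2$. The period $2\pi/\theta$ is $8.9$, $6.7$ and $5.6$ for $Z=1,2,3$. This is comparable to the spacing of the measured minima [1a].

### 2.2 Cases without oscillations

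**Proposition 2.**

- *(a) For each fixed $C$ there is a $\nu$ with $\int_{x>1}x^{Cx}\nu(dx)<\infty$ for which Poisson decay gives $H_q>0$ at all ranks.*
- *(b) For a grey disc and NBD decay with $\kappa=1$, $H_q>0$ at all large ranks.*
- *(c) Replace the eikonal $1-e^{-\Omega}$ by the rational form $\Omega/(1+\Omega)$, so that $W_k\propto\int d^2b\,\Omega^k/(1+\Omega)^{k+1}$. For every bounded profile and Poisson or NBD decay, $H_q>0$ at all ranks.*

*Proof.* (a) Take $0<c<1/C$, and let $\Pi$ be the shifted Dickman law defined by

$$\int e^{xw}\,\Pi(dx)=e^{cw+I(cw)},\qquad I(w)=\int_0^1\frac{e^{tw}-1}{t}\,dt=\sum_{j\ge1}\frac{w^j}{j\,j!}.$$

Put $\nu(dx)=e^x\Pi(dx)/x$. Markov's inequality at $w=(\ln x)/c$ gives $\Pi([x,\infty))\le xe^xx^{-x/c}$ for $x>1$, so the required integral is finite. Differentiation confirms that $\sigma\Phi(w)=we^{I(cw)}$. Hence $\ln G=\mu z+I(ce^{\mu z})+\text{const}$, whose coefficients of rank $q\ge1$ are positive.

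(b) With $u=\mu z$,

$$\ln G=\frac Z{1-u}+\ln\big(1-e^{-Z/(1-u)}\big)+\text{const}.$$

The first term has all its coefficients equal to $Z$. The second is bounded in $|u|<1$, where $\operatorname{Re}(1-u)^{-1}>1/2$, so its coefficients tend to zero.

(c) The $W_k$ are log-convex by the Cauchy–Schwarz inequality, and $\Phi$ has radius of convergence greater than one. Kaluza's theorem [5b] states that the reciprocal of a series with positive log-convex coefficients has nonpositive coefficients after the first. Thus $\Phi(w)=W_1w/(1-V(w))$, where $V$ has nonnegative coefficients and $V'(0)>0$.

By Pringsheim's theorem $V$ converges wherever $\Phi$ does in the open disc, and $V<1$ on its positive radius. Therefore $\ln G=\ln g+\sum_jV(g)^j/j+\text{const}$. For Poisson or NBD decay all coefficients of rank $q\ge1$ are positive. ∎

With the same profile and the same decay law, the presence of oscillations therefore depends on the unitarization. Other differences between unitarization schemes are discussed in [3d].

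### 2.3 Location of all sign changes at high energy

Let $\Omega(b)=Z\,A(b/R)$. The shape $A$ is fixed and integrable, with $0\le A\le1$, and is positive on a set of infinite area. Assume that the area where $A\ge1-t$ behaves as $c_0t^\beta$ for $t\to0$, with $c_0>0$ and $\beta\ge0$. A Gaussian has $\beta=1$.

The decay law may depend on the energy, provided that

$$g(z_0/\mu)\le B\tag{3}$$

for fixed $z_0>0$ and $B$. Define $z_*>0$ by $G(z_*)=2$, and set

$$L=\frac\sigma{R^2},\qquad D=z_*G'(z_*),\qquad\tau_n=\frac1{\ln(1+1/n)} .$$

**Theorem 3.** *As $Z\to\infty$, $D=\ln L+\beta\ln\ln L+O(1)$. The nearest zeros of $G$ form a simple conjugate pair, with $\pi/\theta=D+O(1/D)$. Put*

$$q_n=\frac{\pi}{\theta}\,\tau_n .$$

*There is a constant $C$, depending only on $A$, $z_0$ and $B$, such that for all large $Z$ and simultaneously for all $n\ge1$,*

$$(-1)^{n-1}H_q>0\qquad\text{for}\quad q_{n-1}+C\le q\le q_n-C.\tag{4}$$

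*For $n=1$ the lower limit is $q=1$. For each fixed even $n$, the minimum of $H_q$ over $q_{n-1}-C\le q\le q_n+C$ lies at $q_n+O(1)$. Its depth is*

$$-H_q\asymp\exp\{D(\tau_n\ln n-n+1)\},\tag{5}$$

*where $\asymp$ means equality up to bounded positive factors.*

*Proof.* Below, $c$ and $C$ denote positive constants independent of $Z$, $q$ and $n$. Step 1 prepares the estimates, Steps 2–4 treat three ranges of ranks, and Step 5 joins them.

**Step 1: the generating function.** With $u=\mu Zz$,

$$G=1+\frac{\psi(S)}L,\qquad\psi(S)=\int d^2b\,\big(e^{SA(b)}-1\big),\qquad S=Z(g-1).$$

By (3), $S=u+O(u^2/Z)$ for $|u|\le z_0Z$, and $S-u$ has nonnegative coefficients. Also $L\to\infty$ and $L\le Z\int A$. Hence $S=u+o(1)$ uniformly for $|u|=O(\ln L)$.

For all $S$ we have $|\psi(S)|\le C|S|e^{\max(\operatorname{Re}S,0)}$. Integrate by parts over the region $A\ge1/2$ and apply Watson's lemma. This gives $\psi(S)\sim c_0\Gamma(\beta+1)e^SS^{-\beta}$, uniformly in $|\arg S|\le\pi/3$. Therefore

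$$\rho:=\mu Zz_*=\ln L+\beta\ln\ln L+O(1).$$

Put $p(\zeta)=G(z_*\zeta)-1$ and $\Lambda(y)=\ln p(e^y)$. For bounded $\operatorname{Re}y$ and $|\operatorname{Im}y|\le1$ we obtain $\Lambda(y)=\rho(e^y-1)-\beta y+o(1)$. Cauchy's estimates give $D=\Lambda'(0)=\rho+O(1)$. For $|\operatorname{Im}y|\le1/2$ they also give

$$\Lambda(y)=D(e^y-1)+E(y),\qquad E=O(|y|^2),\quad E'=O(|y|),\quad E''=O(1),\tag{6}$$

with $E$ real on the real axis. For bounded real $y$ and $|\varphi|\le\pi$,

$$|p(e^{y+i\varphi})|\le p(e^y)\,e^{-cD\varphi^2}.\tag{7}$$

For $|\varphi|\le1/2$ this follows from (6), and for larger $|\varphi|$ from the general bound on $\psi$.

Expanding $\ln(1+p)$ gives

$$H_q=\frac{k_q}{b_1},\qquad k_q=[\zeta^q]\ln(1+p)=\sum_{m\ge1}(-1)^{m-1}b_m,\qquad b_m=\frac{[\zeta^q]p^m}m\ge0 .$$

Write $\tau=q/D$.

**Step 2: ranks $q<D$.** The assumption on $A$ gives $\int A^q\ge cq^{-\beta}$. Hence $[u^q](G-1)\ge cq^{-\beta}/(L\,q!)$.

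For $0<u\le D$ we have $G-1\le Ce^u/L$. Taking $u=q/m$ gives $[u^q](G-1)^m\le(C/L)^m(em/q)^q$. Using $q!\le e\sqrt q\,(q/e)^q$ and $m\le2^{m-1}$, we find

$$b_m/b_1\le CD^{\beta+1/2}\,(2^DC/L)^{m-1}.$$

Since $2^D/L$ is exponentially small in $D$, $H_q=1+o(1)$ throughout this range.

**Step 3: ranks $D\le q\le\eta_0D^2$.** Here $\eta_0$ is a small constant, chosen below. If $y=\ln(\tau/m)$ is bounded, then

$$mb_m=\frac{(mD)^qe^{-mD}}{q!}\,e^{mE(y)}\left[1+O\!\left(\frac{|\tau-m|}{\sqrt q}+\frac1D\right)\right].\tag{8}$$

To prove this, use Cauchy's formula on $|\zeta|=e^y$ and extract the factor $e^{m\Lambda(y)-qy}$. By (7), the arc $|\varphi|>1/2$ contributes $O(e^{-cq})$. On the rest of the circle the integrand is $\exp\{q(e^{i\varphi}-1-i\varphi)+\xi\}$, where $\xi=i\varphi mE'(y)+O(m\varphi^2)$.

Setting $\xi=0$ gives the Poisson integral $q^qe^{-q}/q!\asymp q^{-1/2}$. Since $\operatorname{Re}\xi=O(m\varphi^2)$, this changes the integrand by at most $C(|\tau-m||\varphi|+m\varphi^2)e^{-cq\varphi^2}$. Integration gives (8).

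For $\tau/3\le m\le3\tau$, the error in (8) is $O(\sqrt{\eta_0}+1/D)$, so we may take logarithms. Using $|\tau-m|/\sqrt q\le(\tau-m)^2/\tau+1/D$, we obtain

$$\ln b_m=a_q+q\ln m-mD+O\!\left(\frac{1+(m-\tau)^2}\tau\right),\tag{9}$$

with $a_q$ independent of $m$. Put

$$n=\lfloor\tau\rfloor,\qquad b=\max(b_n,b_{n+1}),\qquad v=\frac{D\tau_n-q}{\tau_n}.$$

Then $\ln(b_n/b_{n+1})=v+O(1/\tau)$. The function $q\ln m-mD$ peaks at $m=\tau$, and its second derivative is at most $-D/9\tau$ in this range. So for $j\ge1$ and indices in the range,

$$b_{n-j},\ b_{n+1+j}\le b\,e^{-j^2D/20\tau}.\tag{10}$$

The terms with $j>\tau/6$ therefore sum to $O(be^{-cD})$.

The terms outside the range are also negligible. Apply $mb_m\le e^{m\Lambda(y)-qy}$ with $y=\ln3$ for $m<\tau/3$, and with $y=-\ln3$ for $m>3\tau$. Since $\ln3-\frac23>0.4$ and $2-\ln3>0.4$, their sum is at most $e^{-0.4q}$. On the other hand, (8) and $n/\tau>1/2$ give $b_n\ge e^{-0.2q}$, because $\ln2-\frac12<0.2$.

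For $1\le j\le\tau/6$, pair $b_{n-j}$ with $b_{n+1+j}$, which enters $k_q$ with the opposite sign. Equation (9) and the identity $\ln\frac{n+1+j}{n-j}=2\,\mathrm{artanh}\frac{2j+1}{2n+1}$ give

$$\ln\frac{b_{n-j}}{b_{n+1+j}}=(2j+1)v+O\!\left(\frac{j^3D}{\tau^2}\right).$$

The difference of the two terms is at most the larger one times $\min(1,|\ln(b_{n-j}/b_{n+1+j})|)$. Sum over $j$, using (10) and $D/\tau\ge1/\eta_0$. For small enough $\eta_0$ and large $D$,

$$\big|(-1)^{n-1}k_q-(b_n-b_{n+1})\big|\le\frac b{16}\Big(\min(1,|v|)+\frac1\tau\Big).\tag{11}$$

Now suppose $|q-D\tau_n|\ge C$ with $C$ large. Then $|v|\ge1/\tau$, and $\ln(b_n/b_{n+1})$ differs from $v$ by at most $|v|/2$. So $b_n-b_{n+1}$ has the sign of $v$ and modulus at least $\frac b4\min(1,|v|)$, which is at least twice the right side of (11).

Thus, for $nD\le q<(n+1)D$, the sign of $H_q$ is $(-1)^{n-1}$ when $q\le D\tau_n-C$, and $(-1)^n$ when $q\ge D\tau_n+C$.

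**Step 4: ranks $q=\eta D^2$ with $\eta\ge\eta_0$.** Consider the zeros $\zeta=e^y$ of $1+p$ in the disc $|\zeta|<r_1=\exp(D^{-3/2})$. At such a zero $|p|=1$. This forces $\operatorname{Re}y\ge0$ and, by (7), $\operatorname{Im}y=O(D^{-3/4})$.

By (6), $\Lambda/D$ is univalent on a fixed disc around the origin. Its inverse has real coefficients and gives

$$y(\lambda)=\frac\lambda D-\frac{\alpha\lambda^2}{2D^2}+O\Big(\frac{|\lambda|^3}{D^3}\Big),\qquad\alpha=1+O(1/D).$$

The zeros are therefore simple. They are $y_j=y(i\omega_j)$ and their conjugates, where $\omega_j=(2j+1)\pi$ and $0\le j\le J\asymp D^{1/4}$. Separating even and odd powers,

$$\operatorname{Re}y_j=\frac{\alpha\omega_j^2}{2D^2}+O\Big(\frac{\omega_j^4}{D^4}\Big),\qquad\operatorname{Im}y_j=\frac{\omega_j}D+O\Big(\frac{\omega_j^3}{D^3}\Big).\tag{12}$$

The nearest pair has $j=0$, so $\theta=\pi/D+O(D^{-3})$.

The coefficient of $\zeta^q$ in the Poisson–Jensen formula gives

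$$qk_q=-\sum_{\text{zeros}}\big(\zeta^{-q}-\bar\zeta^{\,q}r_1^{-2q}\big)+\frac{q}{\pi r_1^{q}}\int_0^{2\pi}e^{-iq\varphi}\ln|1+p(r_1e^{i\varphi})|\,d\varphi .$$

By Jensen's formula the mean of $\ln|1+p|$ on the circle is nonnegative. The mean of its absolute value is therefore at most $2\ln(1+p(r_1))=O(1)$. Hence

$$-qk_q=2\sum_{j=0}^Je^{-q\operatorname{Re}y_j}\cos(q\operatorname{Im}y_j)+O(qr_1^{-q}).$$

Divide by $2e^{-q\operatorname{Re}y_0}$ and put $\chi=e^{-2\pi^2\alpha\eta}$. The term $j=0$ is exactly $\cos q\theta$. By (12), each term with $j\ge1$ differs from $\chi^{j(j+1)}\cos((2j+1)q\theta)$ by $O(\eta j^4e^{-\eta j^2}/D)$.

These errors sum to $O(1/D)$, uniformly in $\eta\ge\eta_0$. The remainder term, and the effect of extending the sum beyond $J$, are both $O(\eta D^2e^{-c\eta\sqrt D})=O(1/D)$. Jacobi's product formula [5d] now yields

$$-\tfrac12qk_q\,e^{q\operatorname{Re}y_0}=\cos q\theta\,\prod_{l\ge1}(1-\chi^{2l})\big(1+2\chi^{2l}\cos2q\theta+\chi^{4l}\big)+O(1/D).$$

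The product is at least $\prod_l(1-\chi^{2l})^3$, which is bounded below by a positive constant for $\eta\ge\eta_0$. So $H_q$ has the sign of $-\cos q\theta$ whenever $q$ is at distance at least $C$ from all the points $(n+\frac12)\pi/\theta$.

**Step 5: matching, and the minima.** In Step 3 we have $n=O(D)$, so $D\tau_n=q_n+O(1)$. In Step 4 the relevant $n$ exceed $\eta_0D/2$. Since $\tau_n=n+\frac12+O(1/n)$, it follows that $(n+\frac12)\pi/\theta=q_n+O(1)$. The three ranges together prove (4).

Fix an even $n$ and let $q_{n-1}-C\le q\le q_n+C$. Equation (8) gives $b_n/b_1\asymp n^qe^{-(n-1)D}$. By (9) and (11), $|H_q|=O(b_n/b_1)$ on the whole interval, while $-H_q\ge c\,b_n/b_1$ at $q=\lfloor q_n-C\rfloor$. Since $n^q$ grows geometrically, the minimum lies at $q_n+O(1)$ and has the depth (5). ∎

The first four changes of sign thus fall at approximately $1.443$, $2.466$, $3.476$ and $4.481$ times $D$. The ratio of the positions of the first two negative minima tends to

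$$\frac{\tau_4}{\tau_2}=\frac{\ln(3/2)}{\ln(5/4)}\simeq1.82,$$

whatever the admissible profile and decay law. For a supercritical Pomeron with Gaussian profile, $L\asymp\ln s$. The first minimum then lies at $\tau_2(\ln\ln s+\ln\ln\ln s)+O(1)$. Its depth grows as $(\ln s\,\ln\ln s)^{\tau_2\ln2-1}$, with $\tau_2\ln2-1\simeq0.71$.

## 3. Conclusions

In the eikonal multi-Pomeron model, the oscillation of $H_q$ follows from unitarization, with neither a perturbative cascade nor a truncation. Where ref. [1a] observed two negative minima, the model has infinitely many. Their number grows at least linearly with the rank, and their depths are unbounded. A rational unitarization of the same profile, with Poisson or NBD decay, has none.

At high energy one scale fixes the whole sign pattern. The $n$-th change of sign lies within a bounded distance of $(\pi/\theta)/\ln(1+1/n)$ for every $n$. The limiting ratio $1.82$ for the first two minima is close to the value of about 2 indicated by gluodynamics [1a], although it comes from a different mechanism.

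These are theorems about the model, and no fit to data has been made. Theorem 1 holds at present energies but does not give the ranks of the first minima there. Theorem 3 gives them, but its expansion parameter is $1/\ln\ln s$ and its constants have not been evaluated, so it is not a numerical prediction for existing colliders. Energy sharing enters only through Theorem 1(c), and a comparison with data must still include the experimental multiplicity cut.

## References

1. a) G. Gianini, hep-ph/9312299. b) I.M. Dremin et al., Phys. Lett. B336 (1994) 119. c) I.M. Dremin, Phys. Lett. B313 (1993) 209; I.M. Dremin and V.A. Nechitailo, JETP Lett. 58 (1993) 881. d) S. Lupia, hep-ph/9806493; M.A. Buican, C. Förster and W. Ochs, hep-ph/0307234.
2. a) R. Ugoccioni, A. Giovannini and S. Lupia, Phys. Lett. B342 (1995) 387. b) A. Capella, I.M. Dremin, V.A. Nechitailo and J. Tran Thanh Van, hep-ph/9604247. c) I.M. Dremin and V.A. Nechitailo, hep-ph/0402286. d) P.C. Beggio, arXiv:1306.4273.
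3. a) V.A. Abramovsky, V.N. Gribov and O.V. Kancheli, Sov. J. Nucl. Phys. 18 (1974) 308. b) A.B. Kaidalov and K.A. Ter-Martirosyan, Phys. Lett. B117 (1982) 247. c) E.G.S. Luna and M.G. Ryskin, arXiv:2603.27778. d) E.G.S. Luna and M.G. Ryskin, arXiv:2408.00194.
4. a) E.A. De Wolf, in Proc. XXIV Int. Symposium on Multiparticle Dynamics (1994). b) M.V. Berry, Proc. R. Soc. A461 (2005) 1735. c) C. Flindt and J.P. Garrahan, arXiv:1209.2524.
5. a) I.V. Ostrovskii's theorem, as stated and reproved in A. Eremenko and A. Fryntov, arXiv:2106.14078. Condition (2) is the analogue of its growth condition. b) T. Kaluza, Math. Z. 28 (1928) 161; for log-convex distributions see W.D. Warde and S.K. Katti, Ann. Math. Statist. 42 (1971) 1088. c) R.P. Boas, *Entire Functions* (Academic Press, 1954), ch. 6. d) E.T. Whittaker and G.N. Watson, *A Course of Modern Analysis*, 4th ed., §21.3.
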